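\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\newcommand\la{\lambda}
\newcommand\U{\mathtt{U}}
\newcommand\D{\mathtt{D}}
\newcommand\fkn{\mathfrak{n}}
\newcommand\fkz{\mathfrak{z}}
\newcommand\bbf{\mathbb{F}}
\newcommand\sss[1]{\mathfrak{S}_{#1}}
\newcommand\lfg{\mathscr{P}_{f,g}}
\newcommand\mfg{\mathscr{M}^{(f,g)}}
\newcommand\ci[2]{\mathrm{i}_{#1,#2}}
\newcommand\ce[2]{\mathrm{e}_{#1,#2}}
\newcommand\skw[2]{#1\backslash#2}
\DeclareMathOperator\tile{tile}

\title{Dyck tilings, telescoping sums and the\\ homogeneous Garnir relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
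\maketitle

\begin{center}
\small Mathematics subject classification: 05E10, 20C30, 20C08
\end{center}

\begin{abstract}
Fayers showed that the transition matrices between two bases of a two-part Young permutation module count cover-expansive and cover-inclusive Dyck tilings, and he wrote the homogeneous Garnir relations for graded Specht modules in terms of reduced expressions. We give a short proof of his theorem. We realise one basis as the squarefree monomials of a given degree, and the other as products of linear forms. One transition matrix is then found by multiplying out, while the other matrix and the Garnir coefficients each come from a telescoping sum. The inversion theorem of Kenyon and Wilson and the hook formula for the number of Dyck tilings are consequences.
\end{abstract}

\section{Introduction}

The subject of this paper is the presentation of graded Specht modules found by Kleshchev, Mathas and Ram \cite{kmr}. Its most complicated relations are the \emph{homogeneous Garnir relations}. Each of these lives in a copy of a Young permutation module $\mfg$, and says that the sum of the permutation basis $\{t_\la m\}$ is zero. For calculations one wants this sum in terms of a second basis $\{s_\la m\}$, which corresponds to reduced expressions in the generators of the quiver Hecke algebra. The main theorem of Fayers \cite[\S6.3]{fayers} solves this problem. It has three parts: $s_\mu m$ is expanded in the first basis using \emph{cover-expansive} Dyck tilings; $t_\mu m$ is expanded in the second using \emph{cover-inclusive} Dyck tilings; and the coefficient of $s_\la m$ in $\sum_\mu t_\mu m$ is an explicit product $F(\la)$ of binomial coefficients.

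The proof in \cite{fayers} changes $\mu$ by one node at a time. This requires the action of every generator on every $s_\la m$, three bijections which cut and rejoin whole stacks of tiles, and a matching recurrence for $F$. Another proof can be assembled from the literature. The second part follows from the first by the inversion theorem of Kenyon and Wilson \cite{kw}, which they prove by cancellation in a signed sum of tilings (see also Shigechi and Zinn-Justin \cite{szj}). The third part then reduces to the enumeration of Dyck tilings carried out by Kim \cite{kim} and, bijectively, by Kim, M\'esz\'aros, Panova and Wilson \cite{kmpw}.

Our proof uses none of these results. We encode partitions as words and use induction on the length of the word, so that the module itself varies. The vector $t_\la m$ becomes a monomial and $s_\la m$ a product of linear forms, and the first part of the theorem is the expansion of this product. For the second part, appending a letter gives a telescoping sum, which is a recursion known from work of Baumann and Demarais \cite{bd}. We observe that tilings satisfy the same recursion: one lays a single ribbon on top of a tiling, and no existing tile is altered. The third part needs no tilings, and comes from a second telescoping sum, which expands $(1+x_1)\cdots(1+x_k)$. The only result we quote in the proof is the identification of $\mfg$ inside a row permutation module \cite[Theorem 5.11]{kmr}. It is used just as in \cite{fayers}, to translate the three identities into the language of quiver Hecke algebras.

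The paper is arranged as follows. Section~\ref{defsec} sets up notation. Section~\ref{cisec} gives the recurrence for cover-inclusive tilings, and Section~\ref{cesec} classifies cover-expansive tilings. In Section~\ref{ypsec} we prove the three identities in $\mfg$, and then say which ingredients have appeared before. Section~\ref{klrsec} deduces Fayers's theorem, which is Theorem~\ref{main}.

\section{Definitions}\label{defsec}

\subsection{Words and partitions}

A \emph{word} is a finite sequence $w=w(1)\cdots w(k)$ of letters $\U$ and $\D$, and a \emph{factor} of $w$ is a run of consecutive letters. We draw $w$ as a path from the origin, with a step $(1,1)$ for each $\U$ and a step $(1,-1)$ for each $\D$. Let $h_w(i)$ be the ordinate after $i$ steps.

Pair the letters of $w$ as brackets, with $\D$ opening and $\U$ closing. If positions $p<q$ are paired, we call $(p,q)$ an \emph{arc}. Unpaired letters are \emph{free}. A word with no free letters is \emph{balanced}; equivalently, its path ends on the horizontal axis and never rises above it. We use the following familiar properties of brackets without comment.
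\begin{itemize}
\item Arcs do not cross, and $(p,q)$ is an arc if and only if $w(p)=\D$, $w(q)=\U$ and the factor between them is balanced.
\item The letters of a balanced factor are paired among themselves, and the free letters cut $w$ into (possibly empty) balanced factors.
\item The displayed $\D$ in $u\D v$ is free if and only if the word $v$ has no free $\U$.
\end{itemize}

We identify a partition $\la$ with its set of \emph{nodes} $\{(a,b)\mid a\geq1,\ 1\leq b\leq\la_a\}$, and write $|\la|$ for the number of nodes. For $f,g\geq0$, let $\lfg$ be the set of partitions with at most $g$ parts, each at most $f$, and put $k=f+g$. We use the Russian convention: the node $(a,b)$ is a square standing on a corner, with centre $(g+b-a,\ a+b-1-g)$. It lies in \emph{column} $g+b-a$. The neighbours of a node $\fkn$ are named by compass directions, so that $\mathtt{NE}(\fkn)$, $\mathtt{SE}(\fkn)$, $\mathtt{SW}(\fkn)$ and $\mathtt{N}(\fkn)$ are its translates in the picture by $(1,1)$, $(1,-1)$, $(-1,-1)$ and $(0,2)$.

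The upper boundary of $\la\in\lfg$ is the path of the word
\[
\U^{\la_g}\,\D\,\U^{\la_{g-1}-\la_g}\,\D\cdots\U^{\la_1-\la_2}\,\D\,\U^{f-\la_1}.
\]
In this way we identify $\lfg$ with the set of words having $f$ letters $\U$ and $g$ letters $\D$. Increasing $g$ by one adds a $\D$ at the start of the word of $\la$, and increasing $f$ adds a $\U$ at the end.

For words, $\la\supseteq\mu$ means that the two paths have the same endpoint and $h_\la\geq h_\mu$. The skew diagram $\skw\la\mu$ is then the region between the paths. It has $d(i)=\frac12(h_\la(i)-h_\mu(i))$ nodes in column $i$, so $d(0)=d(k)=0$ and
\begin{equation}\label{jump}
d(i)-d(i-1)=
\begin{cases}
1&\text{if }\la(i)=\U,\ \mu(i)=\D,\\
-1&\text{if }\la(i)=\D,\ \mu(i)=\U,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Tilings and zigzags}

A \emph{tile} is a non-empty finite sequence of nodes, each the NE or SE neighbour of the one before. Recording these steps as $\U$ and $\D$ gives the \emph{word} of the tile. A \emph{Dyck tile} is a tile whose word is balanced; that is, its first and last nodes are both of maximal height. A tile \emph{crosses} position $i$ if it meets both column $i-1$ and column $i$.

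A \emph{tiling} of $\skw\la\mu$ is a decomposition into tiles, and it is a \emph{Dyck tiling} if these are all Dyck tiles. Let $\tile(\fkn)$ be the tile containing $\fkn$. As in \cite{fayers}, we call a tiling
\begin{itemize}
\item \emph{cover-inclusive} if $\tile(\mathtt N(\fkn))$ meets every column that $\tile(\fkn)$ meets;
\item \emph{cover-expansive} if $\tile(\mathtt{SE}(\fkn))$ starts weakly to the left of the start of $\tile(\fkn)$, and $\tile(\mathtt{SW}(\fkn))$ ends weakly to the right of the end of $\tile(\fkn)$.
\end{itemize}
Each condition is imposed whenever the two nodes it mentions lie in $\skw\la\mu$. We write $\ci\la\mu$ and $\ce\la\mu$ for the numbers of cover-inclusive and cover-expansive Dyck tilings of $\skw\la\mu$. Both numbers are zero unless $\la\supseteq\mu$.

\begin{eg}
The diagram $\skw{(2^2)}\varnothing=\skw{\U\U\D\D}{\D\D\U\U}$ has two Dyck tilings. The left one is cover-inclusive and the right one is cover-expansive.
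\[
\begin{tikzpicture}[scale=.35]
\draw(0,0)--(2,-2)--(4,0)--(2,2)--cycle;
\draw(1,-1)--(3,1);
\draw(1,1)--(3,-1);
\begin{scope}[xshift=7cm]
\draw(0,0)--(2,-2)--(4,0)--(2,2)--cycle;
\draw(1,1)--(2,0)--(3,1);
\end{scope}
\end{tikzpicture}
\]
\end{eg}

For $1\leq i\leq k$, the $i$th \emph{zigzag} of $\skw\la\mu$ is the list $\fkz_1,\fkz_2,\dots$ of its nodes in columns $i-1$ and $i$, from top to bottom. These nodes alternate between the two columns, and $\fkz_j=\mathtt N(\fkz_{j+2})$. Given a tiling, we call a node of this zigzag \emph{linked} if its tile crosses $i$. The linked nodes form disjoint pairs $\{\fkz_j,\fkz_{j+1}\}$, one for each tile crossing $i$.

\section{Cover-inclusive Dyck tilings}\label{cisec}

\subsection{The shape of a tile}

We need just one structural fact, which says that all tiles run parallel to the upper boundary.

\begin{lemma}\label{parallel}
In a cover-inclusive tiling of $\skw\la\mu$, the linked pairs of each zigzag are $\{\fkz_1,\fkz_2\},\dots,\{\fkz_{2r-1},\fkz_{2r}\}$ for some $r\geq0$. Consequently:
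\begin{enumerate}
\item the word of a tile is the factor of $\la$ in the positions which the tile crosses;
\item a tile containing the top node of some column contains only top nodes of columns;
\item if any tile crosses $i$, then the top nodes of columns $i-1$ and $i$ lie in the same tile.
\end{enumerate}
\end{lemma}

\begin{proof}
If the first assertion fails, then some unlinked node $\fkz_j$ is followed by a linked pair $\{\fkz_{j+1},\fkz_{j+2}\}$. So the tile of $\fkz_{j+2}$ meets both columns while the tile of $\mathtt N(\fkz_{j+2})=\fkz_j$ does not, a contradiction. The consequences hold because $\fkz_1$ and $\fkz_2$ are the top nodes of the two columns, and the step between these nodes is parallel to the corresponding step of $\la$.
\end{proof}

\subsection{A recurrence}

We write $w\to\la$ if $\la$ is obtained from the word $w\D$ by changing one free $\D$ to $\U$.

\begin{propn}\label{recur}
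Suppose $\la$ and $\mu$ are words of lengths $k$ and $k-1$. Then
\[
\ci\la{\mu\D}=
\begin{cases}
\ci w\mu&\text{if }\la=w\D,\\
0&\text{if $\la$ ends in }\U,
\end{cases}
\qquad\qquad
\ci\la{\mu\U}=\sum_{w\to\la}\ci w\mu.
\]
\end{propn}

\begin{proof}
Appending the same letter to two words does not change the region between their paths, and a word ending in $\U$ cannot contain $\mu\D$. This gives the first formula. It also gives the second when $\la$ ends in $\U$, since then $w\to\la$ just means $\la=w\U$.

So suppose $\la$ ends in $\D$. Now $w\to\la$ means that
\[
\la=u\,\U\,v\,\D,\qquad w=u\,\D\,v,\qquad\text{where $v$ has no free $\U$.}
\]
Let $p$ be the position of the displayed $\U$. Then $R=\skw\la{w\U}$ is the ribbon formed by the top nodes of $\la$ in columns $p,\dots,k-1$, and its word is $v$. Cutting $R$ at the free letters of $v$ divides it into Dyck tiles. Given a cover-inclusive Dyck tiling $T'$ of $\skw w\mu=\skw{w\U}{\mu\U}$, add these tiles to obtain a Dyck tiling $T$ of $\skw\la{\mu\U}$. We show that $(w,T')\mapsto T$ is a bijection onto the cover-inclusive Dyck tilings of $\skw\la{\mu\U}$.

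By Lemma~\ref{parallel}(1), the positions crossed by a tile of $T'$ carry a balanced factor of $w$. Position $p$ and the positions of the cuts are free in $w$, so no tile of $T'$ crosses any of them. Hence a tile of $T'$ which shares a column with a new tile lies within the columns of that tile, and $T$ is cover-inclusive. Moreover, since all the cuts are at letters $\D$,
\begin{equation}\label{findp}
p\text{ is the last position with $\la(p)=\U$ which no tile of $T$ crosses.}
\end{equation}
So $T$ determines $p$, and hence $w$ and $T'$.

Conversely, let $T$ be any cover-inclusive Dyck tiling of $\skw\la{\mu\U}$. By \eqref{jump}, column $k-1$ of this diagram is non-empty. If column $i$ is non-empty, and either $\la(i)=\D$ or some tile crosses $i$, then column $i-1$ is non-empty too. Since column $0$ is empty, there is a position $p$ satisfying \eqref{findp}, and columns $p,\dots,k-1$ are all non-empty. Write $\la=u\U v\D$ with the displayed $\U$ in position $p$, and let $R$ consist of the top nodes of these columns. No tile crosses $p$, so $R$ is a union of tiles by Lemma~\ref{parallel}(2). By \eqref{findp} and Lemma~\ref{parallel}(3), each step of $R$ from one tile to the next is a $\D$. Thus $v=v_0\D v_1\cdots\D v_r$, where $v_0,\dots,v_r$ are the balanced words of these tiles, and so the free letters of $v$ are exactly the displayed letters $\D$. Therefore $w=u\D v$ satisfies $w\to\la$, and $R$ is cut up as in our construction. The other tiles of $T$ form a cover-inclusive Dyck tiling $T'$ of $\skw w\mu$, and $(w,T')\mapsto T$.
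\end{proof}

\begin{eg}
In this tiling $\la=\U\U\D\U\D\D$ and $\mu=\D\D\D\U\U$. We have $p=2$, $v=\D\U\D$ and $w=\U\D\D\U\D$, and the ribbon $R$ is shaded.
\[
\begin{tikzpicture}[scale=.4]
\fill[black!15](1,1)--(3,-1)--(4,0)--(5,-1)--(6,0)--(4,2)--(3,1)--(2,2)--cycle;
\draw(0,0)--(3,-3)--(6,0)--(4,2)--(3,1)--(2,2)--cycle;
\draw(1,1)--(3,-1)--(4,0)--(5,-1);
\draw(4,0)--(5,1);
\draw(1,-1)--(2,0);
\end{tikzpicture}
\]
\end{eg}

\section{Cover-expansive Dyck tilings}\label{cesec}

In a cover-expansive tiling the zigzags are paired off from the bottom rather than the top. Say that a node of $\skw\la\mu$ has \emph{level} $r$ if it is the $r$th lowest in its column. The step between nodes of equal level in columns $i-1$ and $i$ is $\mu(i)$. Joining all such pairs of nodes gives a tiling $L$, which need not be a Dyck tiling. Its tiles of level $r$ occupy the maximal intervals of columns on which $d\geq r$.

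\begin{lemma}\label{layers}
Suppose $\la\supseteq\mu$. Then $L$ is the unique cover-expansive tiling of $\skw\la\mu$.
\end{lemma}

\begin{proof}
If $\fkn$ has level $r$, then a SE or SW neighbour of $\fkn$ in $\skw\la\mu$ has level at most $r$. The tile of this neighbour in $L$ therefore meets every column of $\tile(\fkn)$. So $L$ is cover-expansive.

Conversely, take a cover-expansive tiling and a node $\fkz_j$ of a zigzag, with $j\geq2$. It is the SE or SW neighbour of $\fkz_{j-1}$, so its tile must reach the column of $\fkz_{j-1}$. Thus every node of the zigzag, except possibly $\fkz_1$, is linked. This forces the lowest two nodes to form a pair, then the next two, and so on. Hence the tiling is $L$.
\end{proof}

Given a set $A$ of arcs of $\mu$, let $\mu^A$ be the word obtained by exchanging the two letters of each arc in $A$. Different sets $A$ give different words.

\begin{propn}\label{reverse}
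If $\la=\mu^A$ for some $A$, then $\ce\la\mu=1$ and $(-1)^{|A|}=(-1)^{|\la|+|\mu|}$. Otherwise $\ce\la\mu=0$.
\end{propn}

\begin{proof}
Exchanging the letters of an arc $(p,q)$ adds one node in each of the columns $p,\dots,q-1$, and $q-p$ is odd. This gives the sign, and shows that we may assume $\la\supseteq\mu$. By Lemma~\ref{layers} we must decide when $L$ is a Dyck tiling.

In the first case of \eqref{jump} exactly one tile of $L$ starts in column $i$, and in the second case exactly one ends in column $i-1$. This accounts for all starts and ends of tiles. So a tile occupying columns $p,\dots,q-1$ has $\mu(p)=\D$ and $\mu(q)=\U$. Its word is $\mu(p+1)\cdots\mu(q-1)$, so it is a Dyck tile if and only if $(p,q)$ is an arc of $\mu$. If this holds for every tile, then $\la=\mu^A$, where $A$ is the set of these arcs.

Conversely, if $\la=\mu^A$ then $d(i)$ counts the arcs $(p,q)\in A$ with $p\leq i<q$. Each tile of $L$ starts at level $d(p)$ in column $p$, for some $(p,q)\in A$. As arcs do not cross, $d(i)\geq d(p)$ for $p\leq i<q$, while $d(q)=d(p)-1$. So the tile ends in column $q-1$, and is a Dyck tile.
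\end{proof}

\section{Two-part Young permutation modules}\label{ypsec}

\subsection{A polynomial model for $\mfg$}

Let $\bbf$ be a field. Write $t_i$ for the transposition $(i,i+1)\in\sss k$, and put $s_i=t_i-1\in\bbf\sss k$. The Young permutation module $\mfg$ is induced from the trivial module for $\sss f\times\sss g$, and has a standard generator $m$. For $\la\in\lfg$ set
\begin{equation}\label{tla}
t_\la=(t_{\la_1+g}\cdots t_{f+g-1})(t_{\la_2+g-1}\cdots t_{f+g-2})\cdots(t_{\la_g+1}\cdots t_f),
\end{equation}
where the subscripts in each (possibly empty) bracket increase in steps of $1$. Define $s_\la$ by replacing each $t_i$ with $s_i$.

We realise $\mfg$ as the span of the squarefree monomials of degree $g$ in $\bbf[x_1,\dots,x_k]$, with $\sss k$ permuting the variables and $m=x_{f+1}\cdots x_k$. For any word $w$, define
\[
x^w=\prod_{w(p)=\D}x_p,\qquad\qquad
\Delta_w=\prod_{(p,q)\text{ an arc of }w}(x_p-x_q)\prod_{w(p)\text{ a free }\D}x_p.
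\]
Both are homogeneous, of degree equal to the number of letters $\D$ in $w$.

\begin{lemma}\label{model}
For $\la\in\lfg$ we have $t_\la m=x^\la$ and $s_\la m=\Delta_\la$.
\end{lemma}

\begin{proof}
For $w=\U^f\D^g$ we have $x^w=\Delta_w=m$. Apply the factors of \eqref{tla} to this word, from right to left. The last bracket moves the first $\D$ to position $\la_g+1$, the preceding bracket moves the second $\D$ to position $\la_{g-1}+2$, and so on. We finish at $\la$, so $t_\la m=x^\la$. Each factor $t_i$ changes $\U\D$ in positions $i,i+1$ into $\D\U$, so it remains to show that $s_i\Delta_{u\U\D v}=\Delta_{u\D\U v}$ when $u$ has length $i-1$.

Let $p$ and $q$ be the positions, in the whole word, of the last free $\D$ of $u$ and the first free $\U$ of $v$. In $u\U\D v$ we have arcs $(p,i)$ and $(i+1,q)$, and in $u\D\U v$ we have $(i,i+1)$ and $(p,q)$. If $p$ or $q$ does not exist then its intended partner is free, and we read $x_q$ as $0$ when $q$ does not exist. All other factors of the two polynomials agree, and do not involve $x_i$ or $x_{i+1}$. So, according as $p$ exists or not, the claim is one of the identities
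\[
s_i\big((x_p-x_i)(x_{i+1}-x_q)\big)=(x_i-x_{i+1})(x_p-x_q),\qquad s_i(x_{i+1}-x_q)=x_i-x_{i+1}.\qedhere
\]
\end{proof}

\subsection{The transition matrices}

\begin{thm}\label{stot}
For $\mu\in\lfg$,
\[
s_\mu m=\sum_{\la\in\lfg}(-1)^{|\la|+|\mu|}\ce\la\mu\,t_\la m.
\]
\end{thm}

\begin{proof}
Multiplying out gives $\Delta_\mu=\sum_A(-1)^{|A|}x^{\mu^A}$, summed over all sets $A$ of arcs of $\mu$. Now apply Proposition~\ref{reverse} and Lemma~\ref{model}.
\end{proof}

For the opposite direction we use the first of our two telescoping sums.

\begin{lemma}\label{append}
If $w$ is a word of length $k-1$, then
\[
x_k\Delta_w=\Delta_{w\D}\qquad\text{and}\qquad\Delta_w=\sum_{\la\,:\,w\to\la}\Delta_\la.
\]
\end{lemma}

\begin{proof}
The first equation holds because the last letter of $w\D$ is free. For the second, let $p_1<\dots<p_r=k$ be the positions of the free letters $\D$ in $w\D$. Let $C$ be the product of $x_p-x_q$ over the arcs of $w$, and put $Y_0=0$ and $Y_j=\prod_{l\neq j}x_{p_l}$ for $1\leq j\leq r$. Changing the letter in position $p_j$ to $\U$ creates the arc $(p_{j-1},p_j)$ if $j>1$, or a free $\U$ if $j=1$, and has no other effect on the pairing. So the resulting word $\la$ has $\Delta_\la=C(Y_j-Y_{j-1})$. The sum over $j$ is $CY_r=\Delta_w$.
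\end{proof}

\begin{thm}\label{ttos}
For $\mu\in\lfg$,
\[
t_\mu m=\sum_{\la\in\lfg}\ci\la\mu\,s_\la m.
\]
\end{thm}

\begin{proof}
We prove that $x^\mu=\sum_w\ci w\mu\Delta_w$ for every word $\mu$, by induction on its length. Both sides equal $1$ for the empty word. If the formula holds for a word $\mu$ of length $k-1$, then Lemma~\ref{append} and Proposition~\ref{recur} give
\begin{align*}
x^{\mu\D}&=x_kx^\mu=\sum_w\ci w\mu\Delta_{w\D}=\sum_\la\ci\la{\mu\D}\Delta_\la,\\
x^{\mu\U}&=x^\mu=\sum_w\ci w\mu\sum_{\la\,:\,w\to\la}\Delta_\la=\sum_\la\ci\la{\mu\U}\Delta_\la.\qedhere
\end{align*}
\end{proof}

\subsection{The sum of the permutation basis}

Fayers's function $F$ is defined by $F(\varnothing)=1$ and
\begin{equation}\label{frec}
F(\la)=\binom{a+b}aF(\alpha)F(\beta),
\end{equation}
where $(a,b)$ is a node of $\la$ with $a+b$ maximal, $\alpha=(\la_{a+1},\la_{a+2},\dots)$ and $\beta=(\la_1-b,\dots,\la_a-b)$. We first show that $F$ counts something, which also proves that the choice of $(a,b)$ does not matter.

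A \emph{move} on a word deletes an initial $\U$, a factor $\D\U$, or a final $\D$. Moves made in different places are regarded as different. A move removes a free letter or an arc, and preserves the pairing of the remaining letters. An \emph{erasure} of $w$ is a sequence of moves taking $w$ to the empty word. Let $c(w)$ be the number of erasures of $w$.

\begin{lemma}\label{cisf}
For any $f,g$ and any $\la\in\lfg$ we have $c(\la)=F(\la)$.
\end{lemma}

\begin{proof}
If $w$ is non-empty, the moves on $w$ correspond bijectively to the moves on $\D w$, with deletion of an initial $\U$ corresponding to deletion of an initial $\D\U$. The results of corresponding moves are equal or differ by an initial $\D$. Since $c(\D)=1$, induction gives $c(\D w)=c(w)$ for all $w$. Symmetrically $c(w\U)=c(w)$. So $c(\la)$ depends only on the partition $\la$ and not on $f,g$, and in particular $c(\varnothing)=1$.

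It remains to check that $c$ satisfies \eqref{frec}. Take $f$ and $g$ as small as possible, so that the word of $\la$ starts with $\U$ and ends with $\D$. The highest points of its path are then the top corners of the nodes $(a,b)$ with $a+b$ maximal. Cut the word at such a point, writing $\la=uv$. Then $u$ is a word for $\alpha$ with $b$ letters $\U$, and $v$ is a word for $\beta$ with $a$ letters $\D$.

Because the cut is at a highest point, $u$ has no free $\D$ and $v$ has no free $\U$. Moves preserve these properties, so what remains of $u$ never ends in $\D$, and what remains of $v$ never starts with $\U$. The erasures of $uv$ are therefore exactly the interleavings of an erasure of $u$ with an erasure of $v$. Each move on $u$ deletes exactly one $\U$ and each move on $v$ deletes exactly one $\D$, so these erasures have lengths $b$ and $a$. Hence $c(\la)=\binom{a+b}ac(\alpha)c(\beta)$.
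\end{proof}

\begin{thm}\label{sum}
For all $f,g\geq0$,
\[
\sum_{\mu\in\lfg}t_\mu m=\sum_{\la\in\lfg}F(\la)\,s_\la m.
\]
\end{thm}

\begin{proof}
By Lemmas~\ref{model} and~\ref{cisf}, this is the part of degree $g$ in the identity
\begin{equation}\label{gf}
(1+x_1)\cdots(1+x_k)=\sum_{w\text{ of length }k}c(w)\Delta_w.
\end{equation}
We prove \eqref{gf} by induction on $k$, the case $k=0$ being trivial. Call the left-hand side $P$. Regard the right-hand side as a sum over words $w$ equipped with an erasure, and group the terms by the first move. This deletes $\U$ from position $1$, or $\D\U$ from positions $i,i+1$, or $\D$ from position $k$. In each case the remaining word $w'$ and its erasure are arbitrary. Furthermore, $\Delta_w$ is $\Delta_{w'}$ (written in the remaining variables) multiplied by $1$, $x_i-x_{i+1}$ or $x_k$ respectively. So by induction the right-hand side equals
\[
P\cdot\left(\frac1{1+x_1}+\sum_{i=1}^{k-1}\frac{x_i-x_{i+1}}{(1+x_i)(1+x_{i+1})}+\frac{x_k}{1+x_k}\right).
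\]
The $i$th summand is $\frac1{1+x_{i+1}}-\frac1{1+x_i}$, so the bracket collapses to $\frac1{1+x_k}+\frac{x_k}{1+x_k}=1$.
\end{proof}

\subsection{Relation to earlier results}

Two known theorems follow on taking $\bbf=\mathbb Q$. First, Theorems~\ref{stot} and~\ref{ttos} show that the matrices $\big((-1)^{|\la|+|\mu|}\ce\la\mu\big)$ and $\big(\ci\la\mu\big)$ are inverse to each other. In view of Proposition~\ref{reverse}, this is the theorem of Kenyon and Wilson \cite[Theorem 1.5]{kw}. Second, Theorems~\ref{ttos} and~\ref{sum} give $\sum_\mu\ci\la\mu=c(\la)$. Choose $f=g=N$ large enough that the word of $\la$ is balanced. An erasure is then an ordering of the $N$ arcs in which each arc comes after those inside it, so the hook formula for forests \cite[\S5.1.4, Exercise 20]{knuth} yields
\[
\sum_{\mu\subseteq\la}\ci\la\mu=F(\la)=\frac{N!}{\prod_{(p,q)\text{ an arc of }\la}\frac12(q-p+1)}.
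\]
This is the unweighted form of \cite[Conjecture 1]{kw}, proved in \cite{kim} and \cite{kmpw}. Those papers also prove a $q$-analogue, which is not part of Fayers's theorem and which we do not consider.

Several of our ingredients have appeared before. Up to conventions, the polynomials $\Delta_w$ form the dual canonical basis of Frenkel and Khovanov \cite{fk} specialised at $q=1$, and the calculation in Lemma~\ref{model} is one case of the usual Temperley--Lieb action on link patterns (see \cite{szj}). Lemma~\ref{append} is the mirror image of the recursion by which Baumann and Demarais \cite[\S2.2]{bd} define this basis; they also note that the resulting transition coefficients are non-negative integers.

Lemma~\ref{parallel} is close to the conditions in \cite[\S3.1]{fayers} and to a lemma on truncated tilings in \cite[\S3]{kim}. The tiles in the ribbon $R$ of Proposition~\ref{recur} form one of the chains used in the bijection of Kim and Konvalinka between tilings and Hermite histories \cite[\S6]{kim}. Proposition~\ref{reverse} is known: it combines a uniqueness result and an exercise in \cite[\S\S4.1, 5.4]{fayers}, and the same tilings occur in \cite{brenti,kw,szj,kkp}. The interpretation of $F$ by orderings of arcs is due to Speyer, and its hook form was pointed out by Nadeau, as reported in \cite[\S5.4]{fayers}. Building words by inserting adjacent pairs of letters underlies the bijections of \cite{kmpw}.

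The two steps which we have not seen elsewhere are the proof of Theorem~\ref{ttos} by matching Lemma~\ref{append} with Proposition~\ref{recur}, and the telescoping proof of \eqref{gf}.

\section{The homogeneous Garnir relations}\label{klrsec}

\subsection{The quiver Hecke algebra and its Specht modules}

We adopt the setting of \cite[\S6]{fayers}. Fix integers $e\geq2$ and $n\geq1$, and $\kappa\in\mathbb Z/e\mathbb Z$. The quiver Hecke algebra $\mathcal R_n$ of type $A$ over $\bbf$ has generators $y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and $e(\mathbf i)$ for $\mathbf i\in(\mathbb Z/e\mathbb Z)^n$. Its relations are listed in \cite{kmr}, and we shall not use them directly. Fixing a reduced expression $t_{i_1}\cdots t_{i_r}$ for each $z\in\sss n$, we put $\psi_z=\psi_{i_1}\cdots\psi_{i_r}$.

Let $\pi$ be a partition of $n$, now drawn in the English convention. The \emph{residue} of a node $(a,b)$ is $b-a+\kappa\in\mathbb Z/e\mathbb Z$. Let $\mathtt T^\pi$ be the tableau with $1,\dots,n$ entered in order along successive rows, and let $\mathbf i^\pi$ list the residues of the nodes in that order. For a tableau $\mathtt T=z\mathtt T^\pi$ write $\psi^{\mathtt T}=\psi_z$. The \emph{row permutation module} $\mathrm M^\pi$ is generated by an element $m^\pi$ which is fixed by $e(\mathbf i^\pi)$ and killed by every $y_j$, and also by $\psi_j$ whenever $j$ and $j+1$ share a row of $\mathtt T^\pi$; these are its defining relations.

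A \emph{Garnir node} of $\pi$ is a node $\fkn=(a,b)$ with $(a+1,b)\in\pi$. Its \emph{belt} consists of the nodes $(a,b),\dots,(a,\pi_a)$ and $(a+1,1),\dots,(a+1,b)$. A \emph{brick} is a run of $e$ nodes in one row of the belt, beginning at a node with the same residue as $\fkn$. Suppose there are $f$ bricks in row $a$ and $g$ in row $a+1$, and put $k=f+g$.

Rearrange the entries of $\mathtt T^\pi$ in the belt so that they increase first along row $a+1$ and then along row $a$. The bricks now contain consecutive intervals of integers $B_1<\dots<B_k$. Let $\mathtt T^\fkn$ be the tableau obtained by permuting the bricks so that $B_1,\dots,B_f$ appear in order in row $a$, and $B_{f+1},\dots,B_k$ in order in row $a+1$. For $1\leq i<k$, let $z_i\in\sss n$ exchange $B_i$ and $B_{i+1}$, preserving the order within each, and set
\[
\sigma^\fkn_i=\psi_{z_i},\qquad\tau^\fkn_i=\sigma^\fkn_i+1.
\]
For $\la\in\lfg$, define $\sigma^\fkn_\la$ and $\tau^\fkn_\la$ by substituting $\sigma^\fkn_i$ and $\tau^\fkn_i$ respectively for $t_i$ in \eqref{tla}. The \emph{Garnir element} is
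\[
g^\fkn=\sum_{\la\in\lfg}\tau^\fkn_\la\psi^{\mathtt T^\fkn},
\]
and the \emph{Specht module} $\mathrm S^\pi$ is $\mathrm M^\pi$ modulo the submodule generated by all the elements $g^\fkn m^\pi$.

\subsection{The Garnir relations in reduced form}

Put $m^\fkn=\psi^{\mathtt T^\fkn}m^\pi$, and let $V^\fkn$ be the span of all the vectors $\sigma^\fkn_{i_1}\cdots\sigma^\fkn_{i_r}m^\fkn$ with $r\geq0$. This is the \emph{brick permutation space} of Kleshchev, Mathas and Ram. (Their operators include an idempotent factor, which acts as the identity on $V^\fkn$.)

\begin{thm}[{\cite[Theorem 5.11]{kmr}}]\label{brick}
Letting $t_i$ act as $\tau^\fkn_i$ makes $V^\fkn$ into an $\bbf\sss k$-module, and there is an isomorphism of $\bbf\sss k$-modules $\mfg\to V^\fkn$ sending $m$ to $m^\fkn$.
\end{thm}

We can now deduce the main theorem of \cite{fayers}.

\begin{thm}[Fayers]\label{main}
Let $\fkn$ be a Garnir node of a partition $\pi$, with $f$ and $g$ as above, and put
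\[
\hat g^\fkn=\sum_{\la\in\lfg}F(\la)\,\sigma^\fkn_\la\psi^{\mathtt T^\fkn}.
\]
Then the following hold in $\mathrm M^\pi$, for every $\mu\in\lfg$:
\begin{enumerate}
\item $\displaystyle\sigma^\fkn_\mu\psi^{\mathtt T^\fkn}m^\pi=\sum_{\la\in\lfg}(-1)^{|\la|+|\mu|}\ce\la\mu\,\tau^\fkn_\la\psi^{\mathtt T^\fkn}m^\pi$;
\item $\displaystyle\tau^\fkn_\mu\psi^{\mathtt T^\fkn}m^\pi=\sum_{\la\in\lfg}\ci\la\mu\,\sigma^\fkn_\la\psi^{\mathtt T^\fkn}m^\pi$;
\item $\hat g^\fkn m^\pi=g^\fkn m^\pi$.
\end{enumerate}
In particular, imposing the relation $\hat g^\fkn m^\pi=0$ on $\mathrm M^\pi$ for every Garnir node $\fkn$ gives $\mathrm S^\pi$.
\end{thm}

\begin{proof}
Since $s_i=t_i-1$ acts on $V^\fkn$ as $\sigma^\fkn_i$, the isomorphism of Theorem~\ref{brick} sends $t_\la m$ to $\tau^\fkn_\la m^\fkn$ and $s_\la m$ to $\sigma^\fkn_\la m^\fkn$. The three statements are the images of Theorems~\ref{stot}, \ref{ttos} and~\ref{sum}.
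\end{proof}

\begin{rmk}
Theorem~\ref{brick} is proved in \cite{kmr} for multipartitions, so the same deduction applies to Specht modules of any level.
\end{rmk}

\begin{eg}
Take $e=2$, $\pi=(9,4)$ and $\fkn=(1,4)$, so that $f=3$ and $g=2$. Omitting the superscript from $\sigma^\fkn_\la$, we have
\begin{align*}
\hat g^\fkn=\big(&\sigma_\varnothing+2\sigma_{(1)}+3\sigma_{(2)}+3\sigma_{(1^2)}+4\sigma_{(3)}+6\sigma_{(2,1)}\\
&+8\sigma_{(3,1)}+6\sigma_{(2^2)}+12\sigma_{(3,2)}+10\sigma_{(3^2)}\big)\psi^{\mathtt T^\fkn}.
\end{align*}
For instance, $(3^2)$ has the word $\U\U\U\D\D$. An erasure interleaves three deletions on the left with two on the right, giving the coefficient $\binom52=10$.
\end{eg}

\end{document}
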